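# KPZ Entanglement Growth Without Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a noisy quantum chain, entanglement grows like a surface in the Kardar–Parisi–Zhang (KPZ) universality class. Nahum, Ruhman, Vijay and Haah derived this at large local dimension $q$, and asked whether a time-independent Hamiltonian can behave in the same way. We prove that it can. Our Hamiltonian is nearest-neighbour and translation invariant, with a bond term drawn once from the Lorentzian random matrix ensemble. It evolves a product state into a coherent superposition of quantum circuits whose weights are exactly those of a Poisson process. The whole ensemble of noisy histories therefore appears in the entanglement spectrum of a single state. In units of $\ln q$, the von Neumann entropy is $t/2+0.603\,t^{1/3}$. The spectrum has the GOE Tracy–Widom shape with width $0.634\,t^{1/3}$, and entanglement Hamiltonians at different cuts are correlated over distances $t^{2/3}$. A number of qubits per site polynomial in $t$ suffices. The underlying minimal cut formula holds for every region in any dimension.

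## I. Introduction

After a quench, entanglement spreads through a many-body system and eventually thermalizes it. Few interacting Hamiltonians allow this process to be followed analytically, so much of our understanding comes from random quantum circuits.

Nahum, Ruhman, Vijay and Haah [1] considered a chain in which Haar random gates act at random places and times. For $q\to\infty$ at fixed time, they showed that a gate on bond $x$ updates the entropy by
$$S(x)\to\min\{S(x-1),S(x+1)\}+1.\tag{1}$$
This is a KPZ growth model. The mean height has a $t^{1/3}$ correction, the fluctuations are of order $t^{1/3}$, and the correlation length is $t^{2/3}$. Replica calculations later supported this picture for Rényi entropies at finite $q$ [2], and KPZ statistics were found in stochastic conformal field theory [3].

In all of these works the KPZ behaviour is produced by external noise. For noiseless dynamics, the leading growth is described by a deterministic membrane [4], and Rényi entropies can be computed in large-$q$ Floquet circuits [5]. Ref. [1] ends by asking whether a static Hamiltonian might show KPZ entanglement growth over some range of times. It also asks for the scaling form of the entanglement spectrum. We know of no Hamiltonian for which the first question has been answered.

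Here we answer both questions in one model. We prove that the entanglement spectrum produced by a static Hamiltonian equals the probability distribution of the height in Eq. (1). Quantum superposition takes over the role of noise. The proof treats the von Neumann entropy without analytic continuation, and its error bounds allow $t$ and $q$ to grow together.

Several ingredients have precedents. Local random matrix Hamiltonians at large $q$ have been analysed through heaps and group words, with results on spectra and energy correlations [6,7]. Minimal cuts govern random tensor networks [8], even when all the tensors are identical [9]. The view of an entanglement spectrum as a superposition of fixed-area states comes from holography [10,11]. The solvability of Lorentzian disorder goes back to Lloyd [12]. The main new step is an exact identity between the quantum weights and Poisson probabilities (Sec. III). We then control the entanglement of the resulting infinite superposition (Sec. IV) and extract the KPZ limit (Sec. V).

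Like the derivation in Ref. [1], ours requires large $q$. It also uses a special distribution of bond energies. We return to these restrictions in Sec. VII.

## II. Surface growth from a static Hamiltonian

### A. Solvable model

Take a finite simple graph with $L$ sites of dimension $q$ and $n\ge1$ oriented bonds. The Hamiltonian is
$$H=\sum_e h_e,\qquad ih_e=\frac12\,\frac{1+U_e}{1-U_e},\tag{2}$$
where $U_e$ is a Haar random element of $\mathrm U(q^2)$ acting on bond $e$. We may use the *same* matrix on every bond, which makes a chain translation invariant, or independent matrices. The results cover both choices. The matrices never change in time.

An eigenvalue $e^{i\vartheta}$ of $U_e$ gives the energy $\frac12\cot(\vartheta/2)$. Thus $h_e$ belongs to the Lorentzian ensemble [13], whose density of states is a Cauchy law of half-width $1/2$.

Let $\phi$ be any product state chosen independently of the $U_e$, and let $\psi=e^{-iHt}\phi$ with $t\ge1$. For a region $A$, define the entanglement Hamiltonian and the von Neumann entropy by
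$$K_A=-\log_q\rho_A,\qquad S_A=\langle K_A\rangle .$$
Angle brackets denote the quantum expectation in $\psi$, and $\mathbb E_U$ denotes the Haar average. Let $\Pi_A(s)$ project onto the eigenvalues of $\rho_A$ that are at least $q^{-s}$. The function $s\mapsto\langle\Pi_A(s)\rangle$ is the distribution function of the entanglement spectrum. Throughout, $C$ and $c$ denote positive absolute constants.

### B. The classical process

Consider a circuit of two-site gates. Call a wire *live* if it starts at a gate rather than at the initial state. Colour the outputs in $A$ black and the other outputs white. The minimal cut $m_A$ is the smallest number of live wires with differently coloured ends, over all black and white colourings of the gates.

Suppose a gate on bond $e$ is added on top. Minimizing over its colour gives
$$m_A\to\min\{\,|e\setminus A|+m_{A\cup e},\ |e\cap A|+m_{A\setminus e}\,\}.$$
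Recolouring one output changes the minimal cut by at most one. So $m_A$ is unchanged unless $e$ has exactly one site in $A$, and in that case
$$m_A\to1+\min\{m_{A\cup e},\,m_{A\setminus e}\}.\tag{3}$$
For the half-lines of a chain this is Eq. (1). Repeating a gate immediately has no further effect on any $m_A$.

The *Poisson circuit* places gates on each bond independently at rate one during $[0,t]$. We write $\mathbb P$ and $\mathbb E$ for its probabilities and averages. This is the noisy model of Ref. [1].

### C. Results

**Theorem 1.** Put $\gamma=(\ln q)^{-1/16}$ and $\varepsilon=\gamma\sqrt{nt}$. For any regions $A,A'$ and any $s,s'>0$ at distance at least $\gamma$ from the integers,
$$\mathbb E_U\Big|\big\langle\Pi_A(s)\,\Pi_{A'}(s')\big\rangle-\mathbb P(m_A\le s,\ m_{A'}\le s')\Big|\le C\varepsilon.\tag{4}$$
Moreover,
$$\mathbb E_U\big|S_A-\mathbb E\,m_A\big|\le CL\varepsilon,\qquad
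\mathbb E_U\big|\langle K_AK_{A'}\rangle-\mathbb E\,m_Am_{A'}\big|\le CL^2\varepsilon.\tag{5}$$

The averages $\mathbb E_U$ are outside the absolute values, so these are statements about one typical Hamiltonian.

Now take an open chain with $L$ even. Label the cuts by $-L/2\le x\le L/2$, and let the subscript $x$ denote the region to the left of $x$. Let $\chi$ have the GOE Tracy–Widom distribution $F_1$, for which $\mathbb E\chi\approx-1.2065$ and $\operatorname{Var}\chi\approx1.6078$. Let $\mathcal A_1$ be the Airy$_1$ process, normalized so that $\mathcal A_1(u)$ has the law of $\chi/2$.

**Theorem 2.** Let $t\to\infty$ with $L\ge8t$ and $\ln q\ge L^{48}$. The following limits hold in probability over the Hamiltonian.

(a) For each real $y$, the eigenvalues of $\rho_0$ smaller than $q^{-(t-yt^{1/3})/2}$ have total weight tending to $F_1(y)$.

(b) The entropy and the width of the spectrum satisfy
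$$\frac{S_0-t/2}{t^{1/3}}\to-\frac{\mathbb E\chi}{2},\qquad
\frac{\langle K_0^2\rangle-\langle K_0\rangle^2}{t^{2/3}}\to\frac{\operatorname{Var}\chi}{4}.$$

(c) For fixed $u$ and $x=\lfloor2ut^{2/3}\rfloor$,
$$t^{-2/3}\big\langle(K_x-K_0)^2\big\rangle\to\mathbb E\big(\mathcal A_1(u)-\mathcal A_1(0)\big)^2 .$$

Parts (b) and (c) are the three KPZ signatures of Ref. [1]: the correction to the mean, the width, and the spatial correlator. In each, the average over noise has become a quantum expectation. We have not optimized the exponent 48.

## III. The state as a superposition of circuits

### A. Expansion in heaps

A *heap* $w$ is a word in the bonds, considered up to exchanges of adjacent letters that share no site. Equivalently, it is a circuit geometry. Write $|w|$ for its number of gates, $m_A(w)$ for its minimal cut, and $\phi_w$ for the unit vector obtained by applying its gates $U_e$ to $\phi$.

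Define real numbers $c_w$ by the formal power series
$$\sum_wc_w\,w=e^{-nt/2}\exp\Big(-t\sum_ey_e\Big),\qquad y_e=e+e^2+e^3+\cdots,\tag{6}$$
where $e^k$ in $y_e$ means the bond $e$ repeated $k$ times. The $c_w$ do not depend on $q$.

To relate them to $\psi$, consider
$$F(z)=\exp\Big(-\frac t2\sum_e\frac{1+zU_e}{1-zU_e}\Big)\phi=\sum_{k\ge0}z^k\psi_k,\qquad \psi_k=\sum_{|w|=k}c_w\phi_w .$$
For $|z|<1$, each fraction has positive Hermitian part. Hence $F$ is analytic with $\|F\|\le1$. It extends continuously to all but finitely many points of the unit circle, where it is a unit vector, and $F(1)=\psi$. The $\psi_k$ are therefore the Fourier coefficients of its boundary values.

Multiplying all the $U_e$ by a common phase rotates $z$ and preserves their distribution. Parseval's identity then gives, for every integer $D$,
$$\mathbb E_U\Big\|\psi-\sum_{k\le D}\psi_k\Big\|^2=\sum_{k>D}\mathbb E_U\|\psi_k\|^2=1-\sum_{k\le D}\mathbb E_U\|\psi_k\|^2.\tag{7}$$
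This holds at finite $q$. The expansion involves only the $U_e$ and never their inverses.

### B. The weights are Poissonian

Call two gates on the same bond *stacked* if no gate on a neighbouring bond lies between them. Collapsing each maximal stack to one gate gives the *skeleton* of a heap. A heap is uniquely specified by its skeleton $\Gamma$ and a stack height $k_p\ge1$ for each gate $p\in\Gamma$. By Sec. II B, minimal cuts depend only on the skeleton.

**Proposition 3.** For every skeleton $\Gamma$,
$$\sum_{w\text{ with skeleton }\Gamma}c_w^2=\mathbb P(\text{the Poisson circuit has skeleton }\Gamma).$$
In particular $\sum_wc_w^2=1$, and the joint law of all the minimal cuts under the weights $c_w^2$ is their law in the Poisson circuit.

*Proof.* Expand the exponential in Eq. (6) as a time-ordered series. This is an integral over finite sets of points in $\{\text{bonds}\}\times[0,t]$, with a factor $-y_e$ for each point on bond $e$.

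Consider the point sets with skeleton $\Gamma$, and let $\tau_p$ be the time of the first point in stack $p$. These times range over the set $\Delta$ of assignments in $(0,t)$ that respect the order of $\Gamma$. Let $\tau_p^+$ be the earliest $\tau_{p'}$ among gates $p'$ that lie above $p$ and share a site with it. If there is no such gate, put $\tau_p^+=t$. Set $u_p=\tau_p^+-\tau_p$.

Given $\Gamma$ and $\tau$, the remaining points must lie on the bond of some $p$, in the window $(\tau_p,\tau_p^+)$. These windows are disjoint, and any choice of points within them is allowed. A Poisson process must leave the rest of spacetime empty, so
$$\mathbb P(\text{skeleton }\Gamma)=\int_\Delta e^{-nt+\sum_pu_p}\,d\tau.\tag{8}$$

Now compute the amplitudes. Mark the height of stack $p$ by a variable $z_p$, and put $y_p=z_p/(1-z_p)$. Its first point contributes $-y_p$, and summing over the points in its window contributes $e^{-u_py_p}$. The generating function of the Laguerre polynomials is
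$$\frac{z}{1-z}\,e^{-uz/(1-z)}=\sum_{k\ge1}z^kL_{k-1}(u).$$
In terms of $\ell_j(u)=e^{-u/2}L_j(u)$, we obtain
$$c_{\Gamma,\mathbf k}=(-1)^{|\Gamma|}\int_\Delta e^{(-nt+\sum_pu_p)/2}\prod_p\ell_{k_p-1}(u_p)\,d\tau.\tag{9}$$

The map $\tau\mapsto u$ is injective, since $\tau_p=\tau_p^+-u_p$ recovers the times from the top of the heap downwards. It is piecewise linear, and its Jacobian matrix is triangular with diagonal entries $-1$. It therefore preserves volume.

The functions $\ell_j$ form an orthonormal basis of $L^2(0,\infty)$. So Eq. (9) gives, up to sign, the coefficients of the function $e^{(-nt+\sum u_p)/2}$, restricted to the image of $\Delta$, in an orthonormal basis. By Parseval's identity, $\sum_{\mathbf k}c_{\Gamma,\mathbf k}^2$ equals the integral in Eq. (8). ∎

The stack heights act as a record of how long each gate remained uncovered. That record determines the times $\tau_p$, which is why different histories do not interfere.

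## IV. Min-cut and the entanglement spectrum

We need three further facts. The first two are proved in the appendices. For an integer $D\ge1$ put
$$M=(48D^4)^{2D},\qquad W=(n+1)^D.$$
There are at most $W$ heaps with at most $D$ gates, so $\sum_{|w|\le D}|c_w|\le\sqrt W$.

**Lemma 4 (single circuits).** Let $|w|,|w'|\le D$ and $q\ge2D$. Across $A$, the state $\phi_w$ has Schmidt rank at most $q^{m_A(w)}$, and
$$\mathbb E_U\operatorname{Tr}\rho_A(\phi_w)^2\le Mq^{-m_A(w)}.$$
If $w\ne w'$, then $\mathbb E_U|\langle\phi_w|\phi_{w'}\rangle|^2\le Mq^{-1/2}$.

**Lemma 5 (truncation).** $\sum_{|w|>D}c_w^2\le Cnt\,D^{-1/7}$.

The third fact says that the Schmidt decomposition separates components of very different rank. We view states as matrices across the cut. The state norm is then the Hilbert–Schmidt norm, and we write $\|Y\|_4^4=\operatorname{Tr}(YY^\dagger)^2$.

**Lemma 6 (separation).** Suppose $\psi=X+Y+Z$ is normalized and $\operatorname{rank}X\le r$. Let $\Pi$ project onto the eigenvalues of $\psi\psi^\dagger$ that are at least $\lambda$. Then
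$$\|\Pi\psi-X\|\le2\|Z\|+\sqrt{r\lambda}+(r^{1/4}+\lambda^{-1/4})\|Y\|_4 .$$

*Proof.* Let $Q$ project onto the row space of $X$, so that $X=XQ$. Then
$$\Pi\psi-X=\Pi(Y+Z)-(1-\Pi)(\psi-Y-Z)Q .$$
We have $\operatorname{rank}\Pi\le1/\lambda$ and $\operatorname{rank}Q\le r$. By Cauchy–Schwarz, $\|\Pi Y\|\le\lambda^{-1/4}\|Y\|_4$ and $\|YQ\|\le r^{1/4}\|Y\|_4$. The operator norm of $(1-\Pi)\psi$ is at most $\sqrt\lambda$, so $\|(1-\Pi)\psi Q\|\le\sqrt{r\lambda}$. ∎

*Proof of Theorem 1.* We may assume that $\varepsilon\le1$ and that $q$ is large, since otherwise the claims hold by enlarging $C$. Then $n\le(\ln q)^{1/8}$. Choose $D=\lceil(\ln q)^{7/8}\rceil$. We have $\ln(WM)=O((\ln q)^{7/8}\ln\ln q)$, whereas $\gamma\ln q=(\ln q)^{15/16}$. Hence
$$WMq^{-\gamma/4}\le C\varepsilon^2.\tag{10}$$

Put $Z=\psi-\sum_{|w|\le D}c_w\phi_w$. Equation (7) and Lemmas 4 and 5 give
$$\mathbb E_U\|Z\|^2\le CntD^{-1/7}+W\sqrt M\,q^{-1/4}\le C\varepsilon^2.\tag{11}$$

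Let $k=\lfloor s\rfloor$. Split the truncated sum into $X_A(s)$, containing the heaps with $m_A(w)\le k$, and the remainder $Y$. By Lemma 4 and the triangle inequality,
$$\operatorname{rank}X_A(s)\le Wq^k,\qquad(\mathbb E_U\|Y\|_4^4)^{1/4}\le W^{1/2}M^{1/4}q^{-(k+1)/4}.$$
Apply Lemma 6 with $\lambda=q^{-s}$. Since $k+\gamma\le s\le k+1-\gamma$, every term other than $2\|Z\|$ has root mean square at most $WMq^{-\gamma/4}$. Therefore
$$\mathbb E_U\|\Pi_A(s)\psi-X_A(s)\|^2\le C\varepsilon^2.\tag{12}$$

Next expand $\langle X_A(s)|X_{A'}(s')\rangle$. By Proposition 3 and Lemma 5, its diagonal terms sum to $\mathbb P(m_A\le s,m_{A'}\le s')+O(\varepsilon^2)$. By Lemma 4, its off-diagonal terms have total expected modulus at most $W\sqrt Mq^{-1/4}$. Combining this with Eq. (12) proves Eq. (4).

For the moments, use
$$K_A\psi=\int_0^\infty(1-\Pi_A(s))\psi\,ds .$$
Since $\|(1-\Pi_A(s))\psi\|^2\le q^{L-s}$, the range $s>L+1$ contributes $O(q^{-1/2})$ in norm. On the classical side, $m_A\le L$. The values $s\le L+1$ excluded from Eq. (4) have measure $O(L\gamma)$. Integrating Eq. (4) and its marginals over the remaining values gives Eq. (5). ∎

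## V. KPZ scaling in 1D

*Proof of Theorem 2.* The hypotheses give $\varepsilon\le L^{-2}$. By Theorem 1, the mean, the variance and the correlator differ from their classical counterparts by $O(1)$ in expected modulus. The distribution functions differ by $o(1)$ at half-integers, which suffices by monotonicity. It remains to analyse the height $m_x$ evolving by Eq. (1) from $m_x=0$.

First remove the boundaries. Couple the finite and infinite chains using the same gates. A discrepancy starts at a boundary and advances only when the next bond receives a gate, so its front is bounded by a rate-one Poisson process. It reaches $|x|\le t$ with probability at most $Ce^{-ct}$, because $L/2\ge4t$. Each gate raises a height by at most two. The moments of the heights are thus polynomial in $t$, and this rare event changes them by $o(1)$.

Next let $\hat m_x$ evolve with the same gates from the zigzag profile $\hat m_x=x\bmod2$. The rule (1) preserves order and commutes with adding a constant. Therefore
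$$\hat m_x-1\le m_x\le\hat m_x .$$
For $\hat m$, each local minimum rises by two at rate one and nothing else moves. This is the totally asymmetric simple exclusion process with flat initial data. We use two known results for it.

1. In finite-dimensional distributions, $t^{-1/3}\big(t/2-\hat m_{\lfloor2ut^{2/3}\rfloor}\big)\to\mathcal A_1(u)$ [14,15].
2. The time $T_k$ at which $\hat m_0$ reaches $2k$ is a point-to-line last passage time with exponential weights. It has the law of half the largest eigenvalue of $G^TG$, where $G$ is a $2k\times(2k-1)$ standard real Gaussian matrix [16, Prop. 1.3]. By [17, Thm. 2], $\mathbb P(|T_k-4k|>yk^{1/3})\le Ce^{-cy}$ for $0\le y\le k^{2/3}$.

The second result gives $\mathbb P(|\hat m_0-t/2|>yt^{1/3})\le Ce^{-cy}$ for $y\le ct^{2/3}$. Larger deviations are controlled by the Poisson bound on the height. The same estimates hold at every $x$, by translation invariance and $|\hat m_{x+1}-\hat m_x|=1$. So the rescaled heights have bounded moments of every order, and the convergence in the first result includes first and second moments. This proves (a), (b) and (c). ∎

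Part (a) determines the cost of approximating the state. Put $s=(t-yt^{1/3})/2$ and keep the largest $\lfloor q^s\rfloor$ Schmidt values. They include the range of $\Pi_0(s)$, and those outside $\Pi_0(s+1)$ carry weight at most $1/q$. The discarded weight thus tends to $F_1(y)$.

The spectrum is far from flat. At fixed $t$ and $q\to\infty$, a weight $\mathbb P(m_0=0)=e^{-t}$ remains on eigenvalues above $q^{-s}$ for every $s\in(0,1)$. Every Rényi entropy of index greater than one is therefore $o(\ln q)$. A purity calculation at order $\ln q$ would miss the growth in Theorem 2.

## VI. Higher dimensions and bounded interactions

Theorem 1 makes no assumption about the graph or the region. On a $d$-dimensional lattice it gives
$$S_A\to\mathbb E\,m_A\qquad(q\to\infty).$$
So the entropy under a static Hamiltonian is the mean area of the minimal membrane in a Poisson circuit. Ref. [1] conjectured a minimal membrane description of noiseless dynamics, and in this model it holds already on the lattice scale.

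The very large eigenvalues of $h_e$ are not essential. Let $H^\Lambda$ be obtained by clipping the eigenvalues of each $h_e$ to $[-\Lambda,\Lambda]$.

**Corollary 7.** Suppose that the $U_e$ are independent, or that the factors of $\phi$ are independent Haar random vectors (which are then included in $\mathbb E_U$). Then Theorem 1 holds for $H^\Lambda$ with $\varepsilon$ replaced by $\varepsilon+\sqrt{nt}\,\Lambda^{-1/6}$. Theorem 2 holds for $H^\Lambda$ whenever $\Lambda\ge L^{18}$.

*Proof.* Appendix B shows that $\mathbb E_U\|e^{-iH^\Lambda t}\phi-\psi\|^2\le Cnt\Lambda^{-1/3}$. Add this difference to $Z$ in Eq. (11). The rest of the proof is unchanged. ∎

The bound on the interaction strength can thus be chosen independently of $q$.

## VII. Outlook

KPZ entanglement growth needs neither noise nor spatial disorder. In the model above, the KPZ fluctuations are quantum fluctuations of the entanglement Hamiltonian within one state. The entropy itself is self-averaging, but it retains the universal $t^{1/3}$ correction.

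Two questions remain open. First, we control times up to a power of the number of qubits per site. This window can be made arbitrarily long, but our proof says nothing about $t\to\infty$ at fixed $q$, where Ref. [1] considered noiseless KPZ growth unlikely. Second, Proposition 3 depends on the Lorentzian spectrum. For a GUE bond term, gates can be undone and histories can interfere. It would be interesting to know whether the Tracy–Widom spectrum survives that interference.

## Appendix A: Haar averages for single circuits

We prove Lemma 4. The loop counting adapts Hastings' argument for identical Gaussian tensors [9] to unitary gates.

Summing over the indices on the wires of a minimal cut writes $\phi_w$ as a sum of $q^{m_A(w)}$ product vectors across $A$. This gives the rank bound.

The purity and the squared overlap are each a contraction of two kets with two bras. The kets together contain $p\le2D$ gates, as do the bras. Put $d=q^2\ge p^2$.

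The Weingarten formula [18] expresses the average as a sum over two bijections $\sigma,\sigma'$ from ket gates to bra gates. The first glues output legs and the second glues input legs. The coefficient is $\mathrm{Wg}(\sigma^{-1}\sigma')$, where $\mathrm{Wg}$ is the convolution inverse of $\pi\mapsto d^{p-|\pi|}$ on $S_p$. Here $|\pi|$ is the minimal number of transpositions whose product is $\pi$.

The norm $\sum_\pi|f(\pi)|(d/p^2)^{|\pi|}$ is submultiplicative. In this norm, the distance of $d^{-|\pi|}$ from the convolution identity is
$$\prod_{j<p}(1+j/p^2)-1\le\sqrt e-1<2/3.$$
A Neumann series therefore gives $|\mathrm{Wg}(\pi)|\le3p^{2p}d^{-p-|\pi|}$. For independent $U_e$, the bijections must preserve bonds and the coefficient is a product of such functions. In both cases its modulus is at most $(3p^2)^pd^{-p-|\sigma^{-1}\sigma'|}$.

After gluing, the wires form closed loops and open strands. A loop contributes $q$. An open strand contributes an inner product of two initial vectors, which has modulus at most one.

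Changing $\sigma'$ by a transposition makes two reconnections, each changing the number of loops by at most one. The possible gain of $q^2$ is cancelled by the factor $d^{-1}$ in the coefficient. There are at most $p^{2p}$ terms, so the average is at most
$$M\max_\sigma q^{N(\sigma)-2p},$$
where $N(\sigma)$ is the number of loops when $\sigma'=\sigma$.

The kets have $2p$ live wires, and only live wires can lie on loops. Call a live ket wire *short* if it forms a loop with a single bra wire. If $b$ live ket wires are not short, then $N(\sigma)\le(2p-b)+b/2$. Such a pairing thus has $q^{N(\sigma)-2p}\le q^{-b/2}$.

**Purity.** Colour each ket gate according to which bra contains its partner under $\sigma$. Colour each ket output according to the bra to which it is glued. In each ket, the outputs in $A$ receive one colour and the rest receive the other. The two ends of a short wire have the same colour. Each ket therefore has at least $m_A(w)$ live wires that are not short. Hence $b\ge2m_A(w)$, which gives the purity bound.

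**Overlap.** The outputs of the ket $w$ are glued to the bra $w'$, and those of the ket $w'$ to the bra $w$. Suppose that $b=0$. Start from the output at site $i$ and follow the short wires downwards. We find that $\sigma$ maps the successive gates of $w$ at site $i$ to the successive gates of $w'$ at site $i$, matching first legs with first legs and second legs with second legs. Since this holds at both sites of a gate, paired gates lie on the same bond.

So at each site, the ordered list of bonds in $w$ is a final segment of the list in $w'$. The other ket gives the reverse statement, so the lists agree. These lists determine a heap, and thus $w=w'$. For $w\ne w'$ we must have $b\ge1$, which gives the overlap bound. ∎

## Appendix B: Stability and truncation

Write $\operatorname{tr}$ for the normalized trace and $\|X\|_{\rm tr}^2=\operatorname{tr}X^\dagger X$. If the factors of $\phi$ are independent Haar vectors, then
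$$\mathbb E_U\|X\phi\|^2=\mathbb E_U\|X\|_{\rm tr}^2\tag{B1}$$
for every operator $X$ that is a function of the $U_e$. For independent $U_e$ and the operators used below, Eq. (B1) also holds for each fixed product state. This is because the ensemble is then invariant under conjugation by independent single-site unitaries.

The constant term in the expansion of Sec. III A gives $\mathbb E_U\operatorname{tr}e^{-iHt}=e^{-nt/2}$ for all $t\ge0$. The mean density of states is thus Cauchy with half-width $n/2$, and
$$\mathbb E_U\operatorname{tr}\mathbf 1(|H|>R)\le n/(\pi R).\tag{B2}$$

### 1. A perturbation bound

Let $H'=H+E_1+E_2$ with $E_1,E_2$ Hermitian. Suppose $E_1$ has operator norm at most $\alpha$, and the rank of $E_2$ is a fraction $\beta$ of the dimension. We claim that, for $tR\ge2$,
$$\|e^{-iHt}-e^{-iH't}\|_{\rm tr}^2\le4\operatorname{tr}\mathbf 1(|H|>R)+20t^2(\alpha^2+4R^2\beta).\tag{B3}$$

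Put $g(x)=(x+iR)^{-1}$. For $|x|\le R$ and real $y$,
$$|e^{-itx}-e^{-ity}|^2\le10t^2R^4|g(x)-g(y)|^2 .$$
For $|y|\le2R$ this follows from $(x^2+R^2)(y^2+R^2)\le10R^4$. For $|y|>2R$ it follows from $|g(x)-g(y)|^2\ge1/(10R^2)$ and $tR\ge2$.

Let $P_x$ and $P'_y$ be the spectral projectors of $H$ and $H'$. For any function $f$,
$$\|f(H)-f(H')\|_{\rm tr}^2=\sum_{x,y}|f(x)-f(y)|^2\operatorname{tr}P_xP'_y ,$$
and the weights are nonnegative. The left side of Eq. (B3) is therefore at most
$$4\operatorname{tr}\mathbf 1(|H|>R)+10t^2R^4\|g(H)-g(H')\|_{\rm tr}^2 .$$
By the resolvent identity, adding $E_1$ changes $g(H)$ by an operator of norm at most $\alpha/R^2$. Adding $E_2$ changes it by an operator of norm at most $2/R$ and rank fraction at most $\beta$. So $\|g(H)-g(H')\|_{\rm tr}\le\alpha/R^2+2\sqrt\beta/R$, and Eq. (B3) follows.

For $0<\eta\le1/2$, take $R=n/\eta$. With $\alpha$ deterministic, Eqs. (B2) and (B3) give
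$$\mathbb E_U\|e^{-iHt}-e^{-iH't}\|_{\rm tr}^2\le C\big(\eta+t^2\alpha^2+(nt/\eta)^2\,\mathbb E_U\beta\big).\tag{B4}$$

### 2. Clipping

For $H'=H^\Lambda$ we have $\alpha=0$ and $\mathbb E_U\beta\le n/(\pi\Lambda)$. Choose $\eta=nt\Lambda^{-1/3}$. Equations (B1) and (B4) give the estimate used in Corollary 7. If $\eta>1/2$, that estimate is trivial.

### 3. Proof of Lemma 5

The $c_w$ do not depend on $q$ or on which version of the model is used, so we may take the $U_e$ independent. Put
$$\eta=nt(2/D)^{1/7},\qquad a=(\eta/nt)^3 .$$
We may assume $\eta\le1/2$. For $0\le\theta\le2/D$, let $H'$ be the Hamiltonian built from the matrices $e^{i\theta}U_e$. Note that $\theta\le(\eta/nt)^7\le a/2$.

Split each $h'_e-h_e$ according to the eigenphases of $U_e$. The eigenphases within $a$ of zero have expected fraction $a/\pi$, and we put their contributions into $E_2$. For the others, the derivative of $\frac12\cot(\vartheta/2)$ is at most $\pi^2/a^2$ in modulus throughout the rotation. Hence
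$$\alpha\le\pi^2n\theta/a^2\le\pi^2\eta/t,\qquad\mathbb E_U\beta\le na/\pi .$$
Equations (B1) and (B4) now give $\mathbb E_U\|F(1)-F(e^{i\theta})\|^2\le C\eta$, uniformly in $q$.

By phase invariance and Parseval's identity, the left side equals
$$\sum_k2(1-\cos k\theta)\,\mathbb E_U\|\psi_k\|^2 .$$
For $k>D$, the average of $2(1-\cos k\theta)$ over $\theta\in[0,2/D]$ is at least one. With Eq. (7), this gives
$$1-\sum_{k\le D}\mathbb E_U\|\psi_k\|^2\le C\eta .$$
Let $q\to\infty$ at fixed $D$. By Lemma 4, the sum converges to $\sum_{|w|\le D}c_w^2$. Since $\sum_wc_w^2=1$, Lemma 5 follows. ∎

## References

[1] A. Nahum, J. Ruhman, S. Vijay and J. Haah, Phys. Rev. X **7**, 031016 (2017), arXiv:1608.06950.

[2] T. Zhou and A. Nahum, *Emergent statistical mechanics of entanglement in random unitary circuits*, arXiv:1804.09737.

[3] D. Bernard and P. Le Doussal, *Entanglement entropy growth in stochastic conformal field theory and the KPZ class*, arXiv:1912.08458.

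[4] C. Jonay, D. A. Huse and A. Nahum, arXiv:1803.00089; T. Zhou and A. Nahum, arXiv:1912.12311.

[5] A. Chan, A. De Luca and J. T. Chalker, *Solution of a minimal model for many-body quantum chaos*, arXiv:1712.06836.

[6] S. C. Morampudi and C. R. Laumann, *Many-body systems with random spatially local interactions*, arXiv:1808.08674.

[7] K. Pollock, J. D. Kroth, J. Riddell and T. Iadecola, *Group word dynamics from local random matrix Hamiltonians and beyond*, arXiv:2510.23716.

[8] P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter and Z. Yang, JHEP **11** (2016) 009.

[9] M. B. Hastings, *The asymptotics of quantum max-flow min-cut*, arXiv:1603.03717.

[10] A. Almheiri, X. Dong and B. Swingle, *Linearity of holographic entanglement entropy*, arXiv:1606.04537.

[11] X. Dong, D. Harlow and D. Marolf, *Flat entanglement spectra in fixed-area states of quantum gravity*, arXiv:1811.05382.

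[12] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[13] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[14] T. Sasamoto, J. Phys. A **38**, L549 (2005); A. Borodin, P. L. Ferrari, M. Prähofer and T. Sasamoto, J. Stat. Phys. **129**, 1055 (2007).

[15] K. Matetski, J. Quastel and D. Remenik, *The KPZ fixed point*, Acta Math. **227**, 115 (2021).

[16] R. Basu, S. Ganguly, M. Hegde and M. Krishnapur, *Lower deviations in β-ensembles and law of iterated logarithm in last passage percolation*, arXiv:1909.01333.

[17] M. Ledoux and B. Rider, *Small deviations for beta ensembles*, Electron. J. Probab. **15**, 1319 (2010).

[18] B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).
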